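\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Remez inequalities and nodal sets for harmonic functions\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine, up to absolute factors in the exponent, the best constant in the Remez inequality for harmonic functions in a ball of $\R^n$, as a function of the dimension, the doubling index and the measure of the set. The constant stays bounded as $n\to\infty$, but the power law that Nazarov, Sodin and Volberg proved for holomorphic functions does not survive. We also show that the best constant in the linear bound for nodal sets on the sphere is of order $\log n$ times the area of an equator.
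\end{abstract}

\section{Introduction}

This paper is about how small a harmonic function of many variables can be on a set of given volume. We look for bounds in which every constant is independent of the number of variables.

Let $B_r\subset\R^n$ be the ball of radius $r$ centered at the origin, and let $\nu$ be the normalized volume on $B_1$. For a real or complex harmonic function $u\neq0$ in $B_2$, write
$$
\|u\|_{B_r}=\Big(\frac1{|B_r|}\int_{B_r}|u|^2\Big)^{1/2},\qquad N(u)=\log\frac{\|u\|_{B_2}}{\|u\|_{B_1}} .
$$
The \emph{doubling index} $N(u)$ plays the role of a degree. We ask for the size of the logarithmic \emph{Remez constant}
$$
\mathcal R(n,N,\mu)=\sup\Big\{\log\frac{\|u\|_{B_1}}{\sup_E|u|}:\ N(u)\le N,\ E\subset B_1,\ \nu(E)\ge\mu\Big\}.
$$

In a fixed dimension the answer is known. Propagation of smallness from sets of positive measure was studied by Nadirashvili \cite{Nad}, Vessella \cite{Ves} and Malinnikova \cite{Mal}. The bound $\mathcal R\le C_nN\log(1/\mu)$, for $N\ge1$ and small $\mu$, follows from Brudnyi's inequality for plurisubharmonic functions \cite{Br}. Logunov and Malinnikova \cite{LM} extended it to elliptic equations with Lipschitz coefficients. The constants in these works depend on $n$.

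For polynomials there is a dimension-free theory, begun by Bourgain \cite{Bou} and brought to a sharp form by Carbery and Wright \cite{CW} and by Nazarov, Sodin and Volberg \cite{NSV1}. The last three authors also treated holomorphic functions \cite{NSV2}. If $F$ is holomorphic in the complex ball of radius $2$, $|F|\le1$ and $|F(0)|\ge1/2$, and if $m$ is defined by $\nu(|F|\ge m)=1/e$, then
\begin{equation}\label{eq:NSV}
\nu(|F|\le\varepsilon m)\le C\varepsilon^{c}
\end{equation}
with absolute constants $c,C>0$.

This does not give a dimension-free bound for harmonic functions. They do extend holomorphically to a complex ball, but the available bounds for the extension are exponential in $n$, which turns the degree $N$ into $N+n$. We know of no earlier dimension-free estimate in the harmonic case, nor of a stated conjecture on its form.

Our main result gives the order of $\mathcal R$ in all three parameters. For $n\ge2$, $N\ge1$ and $0<\mu\le1/16$ put
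$$
\Psi(n,N,\mu)=\Big(N+\min\Big\{n,\log\frac1\mu\Big\}\Big)\log\frac{\min\{n,N\}}{\mu}.
$$

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n\ge2$, $N\ge1$ and $0<\mu\le1/16$,
$$
c\,\Psi(n,N,\mu)\le\mathcal R(n,N,\mu)\le C\,\Psi(n,N,\mu).
$$
In particular, $\sup_n\mathcal R(n,N,\mu)$ is of order $(N+\log\frac1\mu)\log\frac N\mu$.
\end{theorem}

The proof reduces the problem to one variable by passing a curve through a point where the function is large, as in the work of Brudnyi and Ganzburg \cite{BG} and Kovrijkine \cite{Kov}. Our curves are random great circles, which Kane \cite{Kane} used in Gaussian form to count sign changes of polynomials. There are two ingredients. On a typical great circle, the holomorphic extension of $u$ has a dimension-free bound. Moreover, by Borell's reverse hypercontractivity \cite{Bor}, great circles issuing from one set spend a definite amount of time in any other set.

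The term $\log^2(1/\mu)$ in $\Psi$ is present even for bounded functions, so \eqref{eq:NSV} has no harmonic counterpart.

\begin{theorem}\label{thm:bounded}
There are absolute constants $c,C,\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$. If $u$ is harmonic in $B_2\subset\R^n$, $|u|\le1$ and $|u(0)|\ge1/2$, then
$$
\nu(|u|\le\varepsilon)\le\exp\big(-c\sqrt{\log(1/\varepsilon)}\big).
$$
For every $n\ge n(\varepsilon)$ there is a real such $u$ with $\nu(|u|\le\varepsilon)\ge\exp\big(-C\sqrt{\log(1/\varepsilon)}\big)$.
\end{theorem}

In a fixed dimension, the area of the nodal set is bounded linearly by the doubling index; see Donnelly and Fefferman \cite{DF} and Lin \cite{Lin}. For a polynomial of degree $k$, the nodal set on the unit sphere $S$ has at most the area of $k$ equators, in every dimension. This raises a second question:
\begin{center}
\emph{Does the linear bound for harmonic functions hold uniformly in the dimension?}
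\end{center}
It fails by exactly a logarithm. Let $H(r)$ be the quadratic mean of $u$ on the sphere of radius $r$, and let
$$
\mathcal N(u)=\frac{\mathcal H^{n-2}(\{u=0\}\cap S)}{\mathcal H^{n-2}(S^{n-2})}.
$$

\begin{theorem}\label{thm:nodal}
Let $n\ge3$ and $N\ge1$. Among real harmonic functions $u\ne0$ in $B_2$ with $H(2)\le e^NH(1)$,
$$
c\,N\log\big(2\min\{n,N\}\big)\le\sup_u\mathcal N(u)\le C\,N\log\big(2\min\{n,N\}\big),
$$
where $c,C>0$ are absolute constants.
\end{theorem}

As an application of Theorem \ref{thm:main}, we obtain the order of the best H\"older exponent in the propagation of smallness from measurable sets.

\begin{corollary}\label{cor:holder}
Let $0<\mu\le1/16$ and $L\ge0$. If $u$ is harmonic, $\|u\|_{B_2}\le1$, and $|u|\le e^{-L}$ on a set $E\subset B_1$ with $\nu(E)\ge\mu$, then
$$
\|u\|_{B_1}\le\frac e\mu\exp\Big(-\frac{cL}{\log(\min\{n,L+1\}/\mu)}\Big).
$$
For given $n$ and $\mu$, the supremum of the exponents $\alpha$ for which a bound $\|u\|_{B_1}\le K(n,\mu,\alpha)e^{-\alpha L}$ holds is comparable to $1/\log(n/\mu)$.
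\end{corollary}

Section 2 collects the tools. Section 3 contains the Remez inequality on the sphere. Theorems \ref{thm:main} and \ref{thm:bounded} and Corollary \ref{cor:holder} are proved in Section 4, and Theorem \ref{thm:nodal} in Section 5.

\section{Preliminaries and Notation}

The letters $c,C$ denote positive absolute constants whose values may change. We write $\sigma$ for the normalized measure on $S=S^{n-1}$, $|T|$ for the length of $T\subset\R$, $\log^-t=\max\{0,-\log t\}$, and $(a)_k=a(a+1)\cdots(a+k-1)$. Throughout, $\lambda=\log(1/\mu)$.

\subsection{Spherical Harmonics}

Let $u$ be harmonic in $B_2$, and write $u=\sum_kY_k$ with $Y_k$ harmonic and homogeneous of degree $k$. Then
$$
H(r)^2=\int_S|u(r\omega)|^2d\sigma(\omega)=\sum_kr^{2k}\|Y_k\|^2_{L^2(\sigma)},
$$
and $H(2)$ is defined by the series. In particular,
\begin{equation}\label{eq:decay}
\|Y_k\|_{L^2(\sigma)}\le2^{-k}H(2).
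\end{equation}
We shall use the classical bound $\sup_S|Y_k|\le\sqrt{d_k}\,\|Y_k\|_{L^2(\sigma)}$, where $d_k\le\binom{n+k-1}{k}$ is the dimension of the space of spherical harmonics of degree $k$.

We also recall Archimedes' theorem: the projection $\R^{n+2}\to\R^n$ maps the normalized measure on $S^{n+1}$ to $\nu$.

\subsection{Bounded Holomorphic Functions in a Strip}

The next lemma is classical. It is a one-variable case of \cite[Theorem 1.2]{Br}, together with Jensen's formula. We include the short proof.

\begin{lemma}\label{lem:strip}
Let $G$ be holomorphic in the strip $|\Im\theta|<1/2$, with $|G|\le M$ and $G(0)\ne0$. Put $d=\log(M/|G(0)|)$. Then $G$ has at most $Cd$ zeros in $[-\pi,\pi]$. For every $T\subset[0,\pi]$ of positive measure,
$$
\sup_T|G|\ge|G(0)|\exp\Big(-Cd\log\frac{2\pi}{|T|}\Big).
$$
\end{lemma}

\begin{proof}
The map $\theta\mapsto\tanh(\pi\theta/2)$ sends the strip onto the unit disc. It sends $[-\pi,\pi]$ onto an interval $[-r_0,r_0]$ with $r_0<1$, and $T$ onto a set $T'$ with $|T'|\ge c|T|$. Let $g$ be the function $G/M$ transplanted to the disc. Then
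$$
-\log|g(x)|=P(x)+\sum_w\log\Big|\frac{1-\bar wx}{x-w}\Big|,\qquad P(0)+\sum_w\log\frac1{|w|}=d,
$$
where $P\ge0$ is harmonic and $w$ runs through the zeros of $g$. The second identity bounds the number of zeros in $[-r_0,r_0]$.

On $[-r_0,r_0]$, Harnack's inequality bounds $P$ by $CP(0)$. It also bounds each term with $|w|\ge(1+r_0)/2$ by $C\log(1/|w|)$. For the other zeros we have $\log(1/|w|)\ge c$, and the mean of $\log(2/|x-w|)$ over $T'$ is at most $\log(4e/|T'|)$. Hence the mean of $-\log|g|$ over $T'$ is at most $Cd\log(2\pi/|T|)$.
\end{proof}

\subsection{Gaussian Inequalities}

Let $X,X'$ be standard Gaussian vectors in $\R^n$ with $\E X_iX'_j=\rho\,\delta_{ij}$, $\rho\ge0$. Borell's inequality \cite{Bor} (see also \cite{MORSS}) states that, for $f,g\ge0$ and $0<p,q<1$ with $\rho^2\le(1-p)(1-q)$,
\begin{equation}\label{eq:borell}
\E f(X)g(X')\ge\big(\E f(X)^p\big)^{1/p}\big(\E g(X')^q\big)^{1/q}.
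\end{equation}

Nelson's hypercontractive inequality \cite{Nel} gives $\|Y(X)\|_4\le3^{k/2}\|Y(X)\|_2$ whenever $\Delta Y-x\cdot\nabla Y=-kY$. This applies to $Y_k$. Since $|X|$ and $X/|X|$ are independent and $\||X|^k\|_4\ge\||X|^k\|_2$, we obtain the well-known bound $\|Y_k\|_{L^4(\sigma)}\le3^{k/2}\|Y_k\|_{L^2(\sigma)}$. Summing with \eqref{eq:decay} gives
\begin{equation}\label{eq:L4}
\|u\|_{L^4(\sigma)}\le8H(2).
\end{equation}

\section{A Remez-Type Inequality on the Sphere}

Let $(x,y)$ be a uniformly distributed orthonormal pair in $\R^n$, and put
$$
\omega_\theta=x\cos\theta+y\sin\theta.
$$
For each real $\theta$ the point $\omega_\theta$ has law $\sigma$. We first bound the holomorphic extension of $u$ along this circle.

\begin{lemma}\label{lem:extension}
Let $u$ be harmonic in $B_2$ with $H(2)<\infty$. The function $G_{x,y}(\theta)=u(\omega_\theta)$ extends holomorphically to $|\Im\theta|<1/2$. Its supremum $M(x,y)$ in this strip satisfies
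$$
\E M^2\le CH(2)^2,\qquad M(x,y)\le C\,10^{n/2}H(2)\quad\text{for all }(x,y).
$$
\end{lemma}

\begin{proof}
The function $\theta\mapsto Y_k(\omega_\theta)$ is a trigonometric polynomial of degree at most $k$. Let $m_k(x,y)$ be its quadratic mean over a period. In the strip, its modulus is at most $\sqrt{2k+1}\,e^{k/2}m_k$. Therefore
$$
M\le\sum_k\sqrt{2k+1}\,e^{k/2}m_k.
$$
Since $\E m_k^2=\|Y_k\|^2_{L^2(\sigma)}$ and $\sqrt e<2$, the first bound follows from \eqref{eq:decay} and Minkowski's inequality.

From $\sum_k\binom{n+k-1}{k}(9/10)^k=10^n$ we get $d_k\le10^n(10/9)^k$, so
$$
m_k\le10^{n/2}(10/9)^{k/2}2^{-k}H(2).
$$
As $10e/9<4$, the series converges uniformly in the strip and the second bound follows.
\end{proof}

For measurable $E\subset S$, put $T(x,y)=\{\theta\in[0,\pi]:\omega_\theta\in E\}$.

\begin{lemma}\label{lem:circles}
Let $A,E\subset S$ be measurable, with $\sigma(E)\ge\mu$ and $\sigma(A)\ge e^{-\alpha}$ for some $\alpha\ge1$. Then
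$$
\E\big[\mathbf 1_A(x)\,|T(x,y)|\big]\ge\frac{c\,\mu^2}{\sqrt{\min\{n,\alpha\}}}\,\sigma(A).
$$
\end{lemma}

\begin{proof}
Let $X,Z$ be independent standard Gaussian vectors. Put $x=X/|X|$ and write $Z=Z_1x+Ry$, where $R>0$ and $y\perp x$ is a unit vector. The pair $(x,y)$ is uniformly distributed and independent of $(|X|,Z_1,R)$. These three variables are independent, with laws $\chi_n$, $N(0,1)$ and $\chi_{n-1}$. The direction of $Z+sX$ is $\omega_{\theta(s)}$, where $\theta(s)\in(0,\pi)$ is given by
$$
\cot\theta(s)=\frac{Z_1+s|X|}{R}.
$$

For $s=0$ this direction is independent of $x$. The angle $\theta(0)$ is independent of $(x,y)$ and has density $c_n\sin^{n-2}\theta\le C\sqrt n$. Hence
$$
\sigma(A)\mu\le\Prob(x\in A,\ \theta(0)\in T)\le C\sqrt n\;\E[\mathbf 1_A(x)|T|].
$$
This proves the lemma if $n\le\alpha$ or $n=2$.

Let now $n\ge3$ and $0\le s\le s_0=1/(2\sqrt\alpha)$. The vector $X'=(Z+sX)/\sqrt{1+s^2}$ is standard Gaussian, and its correlation with $X$ is at most $s_0$. Apply \eqref{eq:borell} to the indicators of the cones over $A$ and $E$, with $q=1/2$ and $p=1-1/(2\alpha)$. Since $1/p\le1+1/\alpha$, we get
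\begin{equation}\label{eq:mix}
\Prob(x\in A,\ \theta(s)\in T)\ge\sigma(A)^{1+1/\alpha}\mu^2\ge e^{-1}\sigma(A)\mu^2.
\end{equation}
The function $\theta(s)$ is monotone, and on $[0,s_0]$
$$
\Big|\frac{ds}{d\theta}\Big|=\frac R{|X|}(1+\cot^2\theta)\le W:=\frac R{|X|}+\frac{2Z_1^2}{R|X|}+\frac{2|X|}R .
$$
The variable $W$ is independent of $(x,y)$. Also $\E W\le C$, because $\E\chi_m\le\sqrt m$ and $\E\chi_m^{-1}\le C/\sqrt m$ for $m\ge2$. Integrating \eqref{eq:mix} over $[0,s_0]$ gives
$$
s_0e^{-1}\sigma(A)\mu^2\le\E\big[\mathbf 1_A(x)\,W\,|T|\big]\le C\,\E[\mathbf 1_A(x)|T|].\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:sphere}
Let $n\ge2$, $N\ge1$ and $0<\mu\le1/16$. If $u$ is harmonic in $B_2$ with $H(2)\le e^NH(1)<\infty$, and $E\subset S$ satisfies $\sigma(E)\ge\mu$, then
$$
H(1)\le e^{C\Psi(n,N,\mu)}\sup_E|u|.
$$
\end{theorem}

\begin{proof}
We may assume $H(1)=1$. Let $A=\{\omega\in S:|u(\omega)|\ge1/2\}$. By \eqref{eq:L4} and the Paley--Zygmund inequality,
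$$
\sigma(A)\ge\frac{9}{16}(8e^N)^{-4}\ge e^{-13N}.
$$
Lemma \ref{lem:circles} gives $\E[\mathbf 1_A(x)|T|]\ge\tau\sigma(A)$ with $\tau=c\mu^2/\sqrt{\min\{n,N\}}$. Since $|T|\le\pi$, the event
$$
\Omega=\{x\in A,\ |T|\ge\tau/2\}
$$
has probability at least $\tau\sigma(A)/(2\pi)$.

Choose $(x,y)\in\Omega$ with $M(x,y)^2\le\E M^2/\Prob(\Omega)$. The first bound of Lemma \ref{lem:extension} gives $\log2M\le C(N+\lambda)$, and the second gives $\log2M\le C(N+n)$. Moreover $|G_{x,y}(0)|\ge1/2$. Lemma \ref{lem:strip} now yields
$$
\log\sup_E|u|\ge\log\sup_T|G_{x,y}|\ge-\log2-C\big(N+\min\{n,\lambda\}\big)\log\frac{4\pi}\tau\ge-C\Psi(n,N,\mu).\qedhere
$$
\end{proof}

\section{Optimal Remez Constants in the Ball}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:holder}}

For the upper bound, regard $u$ as a harmonic function of $n+2$ variables. By Archimedes' theorem, its quadratic mean on the sphere of radius $r$ is $\|u\|_{B_r}$. The set $(E\times\R^2)\cap S^{n+1}$ has normalized measure $\nu(E)$. Theorem \ref{thm:sphere} therefore gives
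$$
\mathcal R(n,N,\mu)\le C\Psi(n+2,N,\mu)\le C\Psi(n,N,\mu).
$$

The lower bound comes from two examples, both functions of $z=x_1+ix_2$. Under $\nu$, the variable $z$ has density $\frac n{2\pi}(1-|z|^2)^{n/2-1}$ in the unit disc. Consequently
\begin{equation}\label{eq:moments}
\nu(|z|\le\rho)=1-(1-\rho^2)^{n/2},\qquad\|z^k\|_{B_1}^2=\prod_{j=1}^k\frac j{n/2+j}.
\end{equation}

\begin{lemma}\label{lem:ex1}
Let $k\ge1$, and let $E=\{|z|\le\rho\}\cap B_1$ have measure $\nu(E)=\mu\le1/16$. Then
$$
\log\frac{\|z^k\|_{B_1}}{\sup_E|z^k|}\ge ck\log\frac{\min\{n,k\}}\mu .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, $\rho^2\le\frac2n\log\frac1{1-\mu}\le4\mu/n$. Hence
$$
\frac{\|z^k\|^2_{B_1}}{\rho^{2k}}\ge\prod_{j=1}^k\frac{\min\{j,n/2\}}{4\mu}\ge\mu^{-k/2}\max\Big\{1,\frac{\min\{n,k\}}2\Big\}^{k/2}.\qedhere
$$
\end{proof}

Since $N(z^k)=k\log2$, the choice $k=\lfloor N/\log2\rfloor$ gives
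\begin{equation}\label{eq:low1}
\mathcal R(n,N,\mu)\ge cN\log\frac{\min\{n,N\}}\mu .
\end{equation}

The second example has a zero of high order that the doubling index does not detect.

\begin{lemma}\label{lem:ex2}
If $k=\lfloor10^{-6}\min\{n,\lambda\}\rfloor\ge1$, then $\mathcal R(n,1,\mu)\ge k\lambda/5$.
\end{lemma}

\begin{proof}
Consider the polynomial
$$
p(w)=k\binom{2k-1}k\int_w^1t^{k-1}(1-t)^{k-1}dt=1-\sum_{j=k}^{2k-1}c_jw^j .
$$
Since $\binom{2k-1}k\le4^k$, we have $\sum_j|c_j|\le8^k$. For the same reason $|p(w)|\le(8\delta)^k$ whenever $|w-1|\le\delta\le1$.

Put $a=100\sqrt{k/n}\le1/10$ and $u=p(z/a)$. Then $\|u\|_{B_1}\ge|u(0)|=1$. For $k\le j<2k$, \eqref{eq:moments} gives
$$
\|(z/a)^j\|_{B_2}\le(2/a)^j(4k/n)^{j/2}\le25^{-k}.
$$
So $\|u\|_{B_2}\le2$, and $N(u)\le1$.

Let $\delta=\mu^{1/4}$ and $E=\{|z-a|\le\delta a\}\cap B_1$. On this disc $|z|\le2a$, so the density of $z$ is at least $\frac n{2\pi}e^{-4a^2n}$. Therefore
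$$
\nu(E)\ge\tfrac12na^2\delta^2e^{-4a^2n}\ge\mu^{1/2}e^{-4\cdot10^4k}\ge\mu .
$$
On $E$ we have $|u|\le(8e^{-\lambda/4})^k\le e^{-k\lambda/5}$, because $\lambda\ge10^6$.
\end{proof}

If $\min\{n,\lambda\}\le10^6N$, then \eqref{eq:low1} already gives $\mathcal R\ge c\Psi$. Otherwise $N\le\lambda$, so $\Psi\le4\lambda\min\{n,\lambda\}$, and Lemma \ref{lem:ex2} applies. This proves Theorem \ref{thm:main}. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor:holder}]
Write $\|u\|_{B_1}=e^{-h}$, with $h\ge0$. There is nothing to prove if $h\ge L$. Otherwise, apply Theorem \ref{thm:main} with $N=h+1\le L+1$:
$$
L-h\le C(h+1+\lambda)\log\frac{\min\{n,L+1\}}\mu .
$$
Solving for $h$ gives the stated inequality. In particular, $\alpha=c/\log(n/\mu)$ is admissible.

Conversely, take $u=z^k/\|z^k\|_{B_2}$ with $k\ge n$. Then $\|u\|_{B_1}=2^{-k}$, and Lemma \ref{lem:ex1} allows $L=ck\log(n/\mu)$. Letting $k\to\infty$ shows that every admissible $\alpha$ is at most $C/\log(n/\mu)$.
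\end{proof}

\subsection{Bounded Harmonic Functions}

The example of Lemma \ref{lem:ex2} is small in mean but not uniformly. To obtain bounded examples we first work on the line. Here $Z$ is a standard Gaussian variable.

\begin{lemma}\label{lem:line}
There is an absolute constant $A$ with the following property. For every integer $k\ge1$ there is a continuous, compactly supported $f:\R\to[-1,1]$ such that $\E f(2Z)>3/5$ and $F(t)=\E f(t+\sqrt3Z)$ satisfies
$$
|F(t)|\le2e^{-k^2}\qquad\text{for }|t-A\sqrt k|\le e^{-k}.
$$
\end{lemma}

\begin{proof}
Let $A\ge8$, $t_0=A\sqrt k$, $J=[t_0-\sqrt k,t_0+\sqrt k]$ and $\phi(y)=e^{-(y-t_0)^2/6}$. Fix a continuous function $f_0$ with $\mathbf 1_{[-3,3]}\le f_0\le\mathbf 1_{[-4,4]}$.

Let $q$ be a polynomial of degree less than $k$. For $|y|\le4$ we have $t_0/2\le|y-t_0|\le2t_0$. Expanding $q$ in Legendre polynomials on $J$ gives
$$
|q(y)|\le(16A)^k\frac1{|J|}\int_J|q|,\qquad\phi(y)\le e^{-A^2k/24}\qquad(|y|\le4).
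$$
On $J$ we have $\phi\ge e^{-k/6}$. Thus, if $A$ is large enough,
$$
\Big|\int f_0\,q\,\phi\Big|\le\frac1{10}\int_J|q|\phi .
$$
By the Hahn--Banach theorem there is a real function $g$ supported in $J$, with $|g|\le1/10$, such that $\int(f_0-g)q\phi=0$ for all these $q$.

For $f=f_0-g$ we have $|f|\le1$ and $\E f(2Z)\ge\Prob(|Z|\le3/2)-1/10>3/4$. The moment conditions say that $F^{(j)}(t_0)=0$ for $j<k$. Differentiating the Gaussian kernel shows that $|F^{(k)}|\le\sqrt{k!}$. Hence $|F(t)|\le|t-t_0|^k$ by Taylor's formula.

Finally, replace $g$ by a continuous function that is supported in $J$, bounded by $1/10$, and close to $g$ in $L^1$. This changes $F$ and $\E f(2Z)$ by an arbitrarily small amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
The assumptions give $\|u\|_{B_1}\ge1/2$ and $N(u)\le1$. Let $\mu=\min\{\nu(|u|\le\varepsilon),1/16\}$, which we may assume positive. Theorem \ref{thm:main} gives $\log\frac1{2\varepsilon}\le C\lambda^2$. For small $\varepsilon$ this forces $\mu<1/16$, and the upper bound follows.

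For the converse, let $k$ be the least integer with $4e^{-k^2}\le\varepsilon$, and take $f$ and $F$ from Lemma \ref{lem:line}. Let $u_n$ be the harmonic function in $B_2\subset\R^n$ with boundary values $f(\sqrt n\,x_1)$. Then $|u_n|\le1$.

Let $\beta$ be a standard Brownian motion in $\R^n$, and let $\tau$ be the exit time of $X_t=x+\beta_t/\sqrt n$ from $B_2$. Then
$$
u_n(x)=\E f(\sqrt n\,x_1+\beta^1_\tau).
$$
Up to time $\tau$, the process $|X_t|^2-t$ is a martingale whose quadratic variation grows at rate at most $16/n$. With $t_x=4-|x|^2$, optional stopping gives $\E\tau=t_x$ and $\E(\tau-t_x)^2\le64/n$. Hence
$$
\E|\beta^1_\tau-\beta^1_{t_x}|^2=\E|\tau-t_x|\le8/\sqrt n .
$$
Since $f$ is uniformly continuous,
$$
\sup_{x\in B_1}\big|u_n(x)-\E f(\sqrt n\,x_1+\sqrt{t_x}\,Z)\big|\longrightarrow0\qquad(n\to\infty).
$$
In particular $u_n(0)\ge1/2$ for large $n$. Under $\nu$, we have $|x|\to1$ in probability and $\sqrt n\,x_1\to Z$ in law. Therefore
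$$
\liminf_{n\to\infty}\nu(|u_n|\le\varepsilon)\ge\Prob\big(|Z-A\sqrt k|\le e^{-k}\big)\ge e^{-Ck}.
$$
As $k\le C\sqrt{\log(1/\varepsilon)}$, the theorem follows.
\end{proof}

By the first part of the theorem, the quantile $m$ in \eqref{eq:NSV} is bounded below by an absolute constant for these functions. So \eqref{eq:NSV} does fail for them.

\section{Nodal Sets}

This section contains the proof of Theorem \ref{thm:nodal}. The nodal set on $S$ is a proper real-analytic subset, so it is countably rectifiable. The spherical Crofton formula \cite[3.2.48]{Fed} gives
\begin{equation}\label{eq:crofton}
2\,\mathcal N(u)=\E\,\#\{\theta\in[-\pi,\pi):u(\omega_\theta)=0\}.
\end{equation}

\subsection{The Upper Bound}

Normalize $H(1)=1$. By \eqref{eq:crofton}, Lemma \ref{lem:strip} and Lemma \ref{lem:extension},
$$
\mathcal N(u)\le C\,\E\log\frac{M(x,y)}{|u(x)|}\le C\Big(N+\int_S\log^-|u|\,d\sigma\Big).
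$$
Let $u^*$ be the increasing rearrangement of $|u|$ on $(0,1)$. The set $\{|u|\le u^*(\mu)\}$ has measure at least $\mu$. Theorem \ref{thm:sphere} thus gives $\log^-u^*(\mu)\le C\Psi(n,N,\mu)$ for $\mu\le1/16$. Since $\log^-u^*$ is nonincreasing,
$$
\int_S\log^-|u|\,d\sigma\le C\int_0^{1/16}\Big(N+\log\frac1\mu\Big)\log\frac{\min\{n,N\}}\mu\,d\mu\le CN\log(2\min\{n,N\}).
$$

\subsection{The Lower Bound}

We add two harmonic polynomials. The first fixes the doubling index but is very small on most of the sphere. The second has a much larger degree and dominates at most points. Write $z_j=x_{2j-1}+ix_{2j}$ for $j\le n/2$.

\begin{lemma}\label{lem:Q}
There is an absolute constant $c_0>0$ with the following property. For every integer $D_0\ge1$ there is a real homogeneous harmonic polynomial $Q$ of degree $D\in[D_0/2,D_0]$ such that:
\begin{enumerate}
\item[(i)] $\|Q\|_{L^2(\sigma)}\le1$ and $\int_S\log^-|Q|\,d\sigma\le CD$;
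\item[(ii)] if $X,Z$ are independent standard Gaussian vectors, $X_\theta=X\cos\theta+Z\sin\theta$ and $h=\pi/(20D)$, then $\Prob\big(Q(X)Q(X_h)<0\big)\ge c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\min\{\lfloor n/2\rfloor,D_0\}$, $d=\lfloor D_0/m\rfloor$, $D=md$, and
$$
Q=\Big(\frac{\sqrt n}3\Big)^D\prod_{j=1}^m\Re z_j^d .
$$
The factors are harmonic and depend on disjoint variables, so $Q$ is harmonic.

(i) We have $\int_S\prod_j|z_j|^{2d}d\sigma=(d!)^m/(n/2)_D$. If $m=D_0$, then $d=1$ and this is at most $(2/n)^D$. Otherwise $m\ge n/3$, and it is at most $d^D/D!\le(e/m)^D\le(9/n)^D$. This proves the first bound.

For the second, write $\varphi_j=\arg z_j$, which is uniformly distributed. Then
$$
\log|Q|=-D\log3+\sum_{j=1}^m\Big(d\log(\sqrt n|z_j|)+\log|\cos d\varphi_j|\Big).
$$
Since $\sigma(\sqrt n|z_j|\le s)\le s^2$, the negative part of each summand has mean at most $Cd$.

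(ii) The $m$ factors change sign between $X$ and $X_h$ independently, each with the same probability $p$. A factor is a product of $d$ real linear forms, and each form changes sign with probability $h/\pi$. So $p\le dh/\pi\le1/2$.

For a lower bound on $p$, put $\zeta=z_1(Z)/z_1(X)$. Between $X$ and $X_h$, the argument of $z_1$ changes by $\Delta=\arg(1+\zeta\tan h)$. The argument of $z_1(X)$ is uniform and independent of $\zeta$, so
$$
p=\frac1\pi\,\E\,\mathrm{dist}(d\Delta,2\pi\Z).
$$
The event $|\zeta-i|\le1/4$ has a fixed positive probability, and on it $h/2\le\Delta\le2h\le\pi/d$. Thus $p\ge cdh\ge c/m$. The product changes sign with probability $\frac12\big(1-(1-2p)^m\big)\ge c_0$.
\end{proof}

Suppose first that $\min\{n,N\}$ is at most a large absolute constant. Then $u=\Re z_1^k$ with $k=\lfloor N/\log2\rfloor$ suffices, since its nodal set consists of $k$ equators.

Otherwise let $k=\lfloor N/\log2\rfloor-2$, and put
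$$
P=\frac{\Re z_1^k}{\|\Re z_1^k\|_{L^2(\sigma)}},\qquad u=P+2^{-D-1}Q,
$$
with $Q$ from Lemma \ref{lem:Q}. For any $D_0$ we have $H(1)\ge1/2$ and $H(2)\le2^{k+1}$. Hence $H(2)\le e^NH(1)$.

Let $\eta=c_0/8$. We have $\int_S|z_1|^2d\sigma=2/n$ and
$$
\|\Re z_1^k\|^2_{L^2(\sigma)}=\frac{k!}{2(n/2)_k}\ge\frac12\Big(\frac k{e(n/2+k)}\Big)^k .
$$
Markov's inequality and Lemma \ref{lem:Q}(i) show that, outside a set of measure $2\eta$,
$$
|P|\le\Big(\frac{C_1}{\min\{n,k\}}\Big)^{k/2},\qquad2^{-D-1}|Q|\ge e^{-C_2D},
$$
with absolute constants $C_1,C_2$. Choose $D_0=\lfloor c_1k\log\min\{n,k\}\rfloor$ with $c_1=1/(8C_2)$. As $\min\{n,k\}$ is large, $D_0\ge1$, and $u$ has the sign of $Q$ outside this exceptional set.

By Lemma \ref{lem:Q}(ii), the values of $u$ at $X/|X|$ and $X_h/|X_h|$ have opposite signs with probability at least $c_0-4\eta=c_0/2$. The process $X_\theta$ is stationary. As $\theta$ runs over a period, $X_\theta/|X_\theta|$ goes once around a uniformly distributed great circle. Dividing the period into $40D$ intervals of length $h$ and using \eqref{eq:crofton}, we obtain
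$$
\mathcal N(u)\ge10c_0D\ge cN\log(2\min\{n,N\}).
$$
This completes the proof of Theorem \ref{thm:nodal}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bor} C. Borell, Positivity improving operators and hypercontractivity, \emph{Math. Z.} 180 (1982), 225--234.

\bibitem{Bou} J. Bourgain, On the distribution of polynomials on high dimensional convex sets, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1469, Springer, 1991, 127--137.

\bibitem{Br} A. Brudnyi, Local inequalities for plurisubharmonic functions, \emph{Ann. of Math.} 149 (1999), 511--533.

\bibitem{BG} Yu. Brudnyi and M. Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR-Izv.} 7 (1973), 345--356.

\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001), 233--248.

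\bibitem{DF} H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, \emph{Invent. Math.} 93 (1988), 161--183.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Kane} D. M. Kane, The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions, \emph{Comput. Complexity} 20 (2011), 389--412.

\bibitem{Kov} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem, \emph{Proc. Amer. Math. Soc.} 129 (2001), 3037--3047.

\bibitem{Lin} F.-H. Lin, Nodal sets of solutions of elliptic and parabolic equations, \emph{Comm. Pure Appl. Math.} 44 (1991), 287--308.

\bibitem{LM} A. Logunov and E. Malinnikova, Quantitative propagation of smallness for solutions of elliptic equations, in \emph{Proc. Int. Congress of Mathematicians, Rio de Janeiro 2018}, Vol. III, 2391--2411.

\bibitem{Mal} E. Malinnikova, Propagation of smallness for solutions of generalized Cauchy--Riemann systems, \emph{Proc. Edinb. Math. Soc.} 47 (2004), 191--204.

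\bibitem{MORSS} E. Mossel, R. O'Donnell, O. Regev, J. Steif and B. Sudakov, Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality, \emph{Israel J. Math.} 154 (2006), 299--336.

\bibitem{Nad} N. Nadirashvili, A generalization of Hadamard's three circles theorem, \emph{Vestnik Moskov. Univ. Ser. I Mat. Meh.} 31 (1976), 39--42.

\bibitem{NSV1} F. Nazarov, M. Sodin and A. Volberg, The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for the distribution of the values of polynomials, and the distribution of the zeros of random analytic functions, \emph{St. Petersburg Math. J.} 14 (2003), 351--366.

\bibitem{NSV2} F. Nazarov, M. Sodin and A. Volberg, Local dimension-free estimates for volumes of sublevel sets of analytic functions, \emph{Israel J. Math.} 133 (2003), 269--283.

\bibitem{Nel} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973), 211--227.

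\bibitem{Ves} S. Vessella, A continuous dependence result in the analytic continuation problem, \emph{Forum Math.} 11 (1999), 695--703.

\end{thebibliography}

\end{document}
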